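\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ly}{\langle y\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\uin}{u_{\rm in}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short construction of blow up near the Simons cone]
{A short construction of blow up solutions for the hyperbolic vanishing mean curvature flow near the Simons cone}
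\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bahouri, Marachli and Perelman constructed time-like hypersurfaces of zero mean curvature which are asymptotic to the Simons cone and blow up by concentrating a minimal hypersurface at the rate $t^{\nu+1}$, for any irrational $\nu>1/2$. We give a short proof of their theorem, valid for every $\nu>0$. We prescribe the solution on the axis of symmetry and solve the equation in the radial direction. In a cone $|x|\le ct$, a contraction argument shows that the formal inner expansion converges. Outside this cone, the solution is controlled by a maximum principle and by linear ordinary differential equations along the characteristics. No matched asymptotic expansions and no spectral analysis are needed.
\end{abstract}

\maketitle
\tableofcontents

\noindent{\sl Keywords:} Time-like minimal hypersurfaces, Simons cone, blow up, method of characteristics.

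\smallskip
\noindent{\sl AMS Subject Classification (2020):} 35L72, 35B44, 53A10.

\section{Introduction}

\subsection{Setting of the problem}
This article concerns the way in which a hypersurface moving with zero mean curvature in Minkowski space can develop a singularity modelled on the Simons cone $\{(x,x')\in\R^4\times\R^4:\ |x|=|x'|\}$.

Bombieri, De Giorgi and Giusti \cite{BGG} showed that this cone minimizes area. Its side $|x'|>|x|$ is foliated by the dilates of a smooth minimal hypersurface $M=\{|x'|=Q(x)\}$. We write $\rho=|x|$ and do not distinguish a radial function from its profile. Then $Q$ is the smooth even solution of
\begin{equation}\label{eqQ}
Q''=3(1+Q'^2)\Big(\frac1Q-\frac{Q'}\rho\Big),\qquad Q(0)=1 .
\end{equation}
It is known from \cite{BGG,Vel} (see \cite[Proposition 2.2]{Vel} for the convexity) that, for some $d_2>0$,
\begin{equation}\label{propQ}
Q>\rho,\qquad Q''>0,\qquad Q(\rho)=\rho+d_2\,\rho^{-2}(1+o(1))\quad\hbox{as }\rho\to\infty .
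\end{equation}

Let $u(t,x)$ be positive and radial, with $1+u_\rho^2-u_t^2>0$. The hypersurfaces $M_t=\{|x'|=u(t,x)\}$ sweep out a time-like hypersurface of $\R^{1,8}$, whose mean curvature vanishes exactly when
\begin{equation}\label{NW}
(1+u_\rho^2)u_{tt}-2u_tu_\rho u_{t\rho}-(1-u_t^2)u_{\rho\rho}
+3(1+u_\rho^2-u_t^2)\Big(\frac1u-\frac{u_\rho}\rho\Big)=0 .
\end{equation}
If $u$ is a solution, so is $\lambda u(\cdot/\lambda)$ for any $\lambda>0$. The cone $u=\rho$ and the functions $Q_\lambda=\lambda Q(\cdot/\lambda)$ are stationary solutions. As in \cite{BMP}, $X_L$ denotes the set of pairs $(u_0,u_1)$ such that
\[
\nabla(u_0-Q),\ u_1\in H^{L-1}(\R^4),\qquad \inf u_0>0,\qquad \inf\,(1+|\nabla u_0|^2-u_1^2)>0 .
\]

From the theory of hyperbolic equations we shall only need the classical local result in two variables; see \cite[Section 6.4]{Ho}, \cite[Chapter 2]{Ma} and \cite[Chapter V]{CH}.

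\begin{theorem}\label{local}
Consider the equation
\[
v_{\tau\tau}=a_1v_{\tau\xi}+a_2v_{\xi\xi}+f,
\]
where $a_1,a_2,f$ are smooth functions of $jv=(\tau,\xi,v,v_\tau,v_\xi)$ on an open set $\cO\supset\R^2\times\{0\}$. Assume that $a_2>0$, and that $f=0$ on $\R^2\times\{0\}$.
\begin{enumerate}
\item Cauchy data in $C_c^\infty(\R)$ at $\tau=0$, with $jv\in\cO$, generate a smooth solution on a maximal strip $0\le\tau<\tau^*$. If $\tau^*<\infty$, then either $\partial^2v$ is unbounded or $jv(\operatorname{supp}v)$ is not relatively compact in $\cO$.
\item Two $C^2$ solutions with the same Cauchy data on an interval coincide in the domain of determinacy of this interval, computed with the characteristics of either solution.
\end{enumerate}
\end{theorem}

Blow up by concentration of a stationary state at a continuum of rates was discovered by Krieger, Schlag and Tataru \cite{KST1,KST2} for energy critical semilinear wave equations; see \cite{Co,Je} for other constructions of type II blow up. Concentrating copies of $M$ appear in the work of Vel\'azquez \cite{Vel} on the parabolic mean curvature flow, and in that of Sz\'ekelyhidi \cite{Sz} on minimal hypersurfaces.

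For \eqref{NW}, such solutions were obtained by Bahouri, Marachli and Perelman \cite{BMP}. They match expansions in three regions to get approximate solutions of arbitrarily high order, correcting the light cone at each order. They then remove the error by high order energy estimates, which rest on the coercivity of the linearized operator. We know of no other proof of their theorem. Our purpose is to give one which produces an exact solution directly.

\subsection{Statement of the result}
Throughout the paper,
\[
\nu>0,\qquad\lambda=t^{\nu+1},\qquad L\hbox{ is the largest integer such that }L<3\nu+4 .
\]
In particular $L\ge4$.

\begin{theorem}\label{main}
Let $\nu>0$, and let $\delta>0$ be small enough. There exist $T>0$ and a radial solution $u\in C^L((0,T]\times\R^4)$ of \eqref{NW} such that
\begin{equation}\label{reg}
(u,u_t)\in C((0,T],X_L),\qquad u(t,0)=t^{\nu+1},
\end{equation}
and there exist compactly supported radial functions $\fg_0,\fg_1\in C^\infty(\R^4\setminus\{0\})$, with the following properties. Define $\eta,\eta_1,\zeta,\zeta_1$ by
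\begin{align*}
u(t,x)&=\lambda Q(x/\lambda)+\fg_0(x)+\eta(t,x)=\lambda\big(Q(x/\lambda)+\zeta(t,x/\lambda)\big),\\
u_t(t,x)&=\fg_1(x)+\eta_1(t,x)=\zeta_1(t,x/\lambda).
\end{align*}
Then, as $t\to0$,
\begin{align}
\|\nabla\eta(t)\|_{H^2(\R^4)}+\|\eta_1(t)\|_{H^2(\R^4)}&\longrightarrow0,\label{conv1}\\
\|\nabla\zeta(t)\|_{\dot H^s(\R^4)}+\|\zeta_1(t)\|_{\dot H^s(\R^4)}&\longrightarrow0\qquad\hbox{for }2<s\le L-1.\label{conv2}
\end{align}
For $0\le s<3\nu+2$ we have $\fg_0\in\dot H^{s+1}$, $\fg_1\in\dot H^s$ and, with $C_s$ independent of $\delta$,
\begin{equation}\label{gsmall}
\|\nabla\fg_0\|_{H^s(\R^4)}+\|\fg_1\|_{H^s(\R^4)}\le C_s\,\delta^{3\nu+2-s}.
\end{equation}
Finally,
\begin{equation}\label{gasym}
\fg_0(x)\sim\frac{d_2}{3\nu+4}\,|\sqrt2\,x|^{3\nu+1},\qquad
\fg_1(x)\sim d_2\,|\sqrt2\,x|^{3\nu}\qquad\hbox{as }x\to0 .
\end{equation}
\end{theorem}

\begin{cor}\label{geo}
For every $\nu>0$, the hyperbolic vanishing mean curvature flow has a solution $(M_t)_{0<t\le T}$ in $\R^8$ which equals the Simons cone outside a fixed ball, and such that $t^{-\nu-1}M_t\to M$ smoothly on compact sets as $t\to0$.
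\end{cor}

\begin{remark}\rm\
\begin{itemize}
\item The main theorem of \cite{BMP} (Theorem 1.2 of the arXiv version) assumes that $\nu>1/2$ is irrational, and has $L_0=2[\frac32\nu+\frac54]+1$ in place of $L$. Since $L_0\le3\nu+\frac72$, we have $L_0\le L$, and Theorem \ref{main} contains that result.
\item The proof depends on the radial symmetry, and it gives no information on stability.
\end{itemize}
\end{remark}

\subsection{Strategy of the proof}
Equation \eqref{NW} has two independent variables, so that $\rho$ can serve as the evolution variable. We prescribe $u(t,0)=t^{\nu+1}$ for $t>0$, we ask that $u$ be the cone near the negative time axis, and we solve outwards. The blow up rate is then part of the data, and $(\fg_0,\fg_1)$ is read off at $t=0$. This direction is favourable because the cone is a sink for \eqref{eqQ} as $\rho$ increases.

In Section \ref{secQ} we extend $Q$ to a complex neighbourhood of the real line and invert the linearization of \eqref{eqQ}. On functions growing like $y^{2k-4}$, the inverse gains a factor $k^{-2}$.

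In Section \ref{secin} we expand $u/\lambda$ in powers of $t^{2\nu}$. Two time derivatives cost a factor $k^2$ on the $k$-th term, which is exactly what the inverse gains. Hence the series converges to an exact solution in a whole cone $\rho\le ct$.

In Section \ref{secout} we continue this solution from the line $\rho=ct$, where it is close to the Simons cone. In suitable unknowns, \eqref{NW} is a diagonal system which obeys a maximum principle. All higher derivatives solve linear ordinary differential equations along the characteristics, and we cross the light cone without having to compute it.

In Section \ref{secwhole} we truncate the solution at $\rho\simeq\delta$, and in Section \ref{secend} we deduce Theorem \ref{main} from the pointwise bounds. Appendix \ref{app} contains an elementary computation.

The ansatz of Section \ref{secin}, the integral formula \eqref{green} and the reduction of the linearization at the cone to the free wave equation are taken from \cite{BMP}, where the series is formal and is truncated in a region $\rho\le t^{1+\epsilon_1}$. We do not rely on any statement proved there. Our convergence proof is a weighted Cauchy--Kovalevskaya argument, in the spirit of the Fuchsian methods of \cite{BG,KL}. Exchanging time and space is a standard device in one-dimensional control theory \cite{Ci,LR}. The use of null directions goes back to the integration of the Born--Infeld equation \cite{BC}, and characteristics are applied to radial membranes in \cite{CL}. Propagating regularity along the two characteristic families is classical for semilinear equations \cite{RR}.

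We write $A\lesssim B$ for $A\le CB$, and $A\simeq B$ if also $B\lesssim A$. Constants may depend on $\nu$ and on the number of derivatives taken. We set $\ly=1+|y|$, and we fix a smooth function $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

\section{Analysis of the stationary solution}\label{secQ}

\subsection{Holomorphic extension of the stationary solution}
Set $J=Q-yQ'$ and
\[
\Omega=\big\{y\in\C:\ |\operatorname{Im}y|<a(1+|\operatorname{Re}y|)\big\},\qquad0<a<1 .
\]
This domain is symmetric and star-shaped with respect to $0$.

\begin{lemma}\label{lemQ}
There is a function $H$, holomorphic near $0$, such that $H(0)=d_2$ and
\begin{equation}\label{Qinf}
Q(y)=y+y^{-2}H(1/y)\qquad\hbox{for large }y>0 .
\end{equation}
If $a$ is small enough, $Q$ extends to an even holomorphic function on $\Omega$. There $\operatorname{Re}(1+Q'^2)\ge\frac12$, the functions $Q'$, $Q''$, $QQ'/y$ are bounded, and
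\[
|Q|\simeq\ly,\qquad|J|\simeq\ly^{-2},\qquad|J^{(m)}|\lesssim\ly^{-2-m}.
\]
\end{lemma}

\begin{proof}
As a smooth solution of an analytic elliptic equation on $\R^4$, $Q$ is real analytic \cite{Mo}. By \eqref{propQ}, the pair $(q_1,q_2)=(Q/y,Q')$ tends to $(1,1)$ as $y\to+\infty$. It solves
\[
yq_1'=q_2-q_1,\qquad yq_2'=3(1+q_2^2)(q_1^{-1}-q_2).
\]
This system is autonomous in $\log y$, and its eigenvalues at $(1,1)$ are $-3$ and $-4$. They are negative and non-resonant, since $3m+4n\notin\{3,4\}$ for integers $m,n\ge0$ with $m+n\ge2$. By Poincar\'e's theorem \cite[Chapter 5]{Ar}, such a system is holomorphically conjugate to its linear part near the equilibrium. Hence $q_1-1$ is a holomorphic function of $(y^{-3},y^{-4})$ vanishing at the origin. This gives \eqref{Qinf}, and $H(0)=d_2$ by \eqref{propQ}.

It follows that $J\sim3d_2y^{-2}$. Since $J'=-yQ''<0$ for $y>0$, the function $J$ is positive on $\R$. The remaining assertions follow from \eqref{Qinf} and parity for large $|y|$. For bounded $y$ they hold by continuity if $a$ is small.
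\end{proof}

\subsection{Inversion of the linearized operator}
Let
\[
\cM(V)=V_{yy}-3(1+V_y^2)\Big(\frac1V-\frac{V_y}y\Big),
\]
so that $\cM(Q)=0$. The linearization of $\cM$ at $Q$ is
\[
\cL=\partial_y^2+\frac{p'}p\,\partial_y+3\,\frac{1+Q'^2}{Q^2},\qquad p=\frac{y^3Q^3}{(1+Q'^2)^{3/2}},
\]
because \eqref{eqQ} gives $p'/p=3/y+9Q'^2/y-6Q'/Q$. By scaling invariance $\cL J=0$, and therefore $\cL(Jh)=(pJ)^{-1}(pJ^2h')'$. A right inverse of $\cL$ is thus
\begin{equation}\label{green}
\cG f(y)=J(y)\int_0^y\frac1{p(r)J(r)^2}\int_0^rp(z)J(z)f(z)\,dz\,dr .
\end{equation}
If $f$ is even and holomorphic on $\Omega$ and real on $\R$, then so is $\cG f$, and $\cG f(0)=0$.

\begin{lemma}\label{lemG}
Let $k\ge1$, and let $f$ be holomorphic on $\Omega$ with $|f|\le\ly^{2k-4}$. Then $g=\cG f$ satisfies on $\Omega$
\[
k^2|g|\le C\ly^{2k-2},\qquad k|g'|\le C\ly^{2k-3},\qquad|g'/y|+|g''|\le C\ly^{2k-4},
\]
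with $C$ independent of $k$.
\end{lemma}

\begin{proof}
Write $g=Jh$ and $\ell=\min(|y|,\ly/k)$. We integrate along segments issued from $0$. Since $|p|\simeq|y|^3\ly^3$ and $r/(1+r)$ is increasing,
\[
|h'(y)|\lesssim\frac{\ly}{|y|^3}\int_0^{|y|}r^3(1+r)^{2k-3}\,dr
\le\ly^{-2}\int_0^{|y|}(1+r)^{2k}\,dr\le\ell\,\ly^{2k-2}.
\]
As $\ell$ increases with $|y|$ and $2k-1\ge k$, a second integration gives $|h|\lesssim\ell^2\ly^{2k-2}$. Hence $|g|\lesssim\ell^2\ly^{2k-4}$ and $|g'|\lesssim\ell\,\ly^{2k-4}$, uniformly in $k$. This proves the bounds on $g$, $g'$ and $g'/y$. The bound on $g''$ follows from $\cL g=f$ and $|p'/p|\lesssim1/|y|$.
\end{proof}

\section{Exact solution in the inner region}\label{secin}

\subsection{General scheme of the construction in the inner region}
We look for $u$ in the form
\[
u(t,\rho)=\lambda V(\sigma,y),\qquad\sigma=t^{2\nu},\quad y=\rho/\lambda .
\]
Then $t\partial_tu=\lambda\,\Gamma V$, where
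\[
\Gamma=2\nu\,\sigma\partial_\sigma+(\nu+1)(1-y\partial_y).
\]
It follows that $u_t=t^\nu\Gamma V$, $\lambda u_{t\rho}=t^\nu(\Gamma V)_y$ and $\lambda u_{tt}=\sigma(\Gamma^2-\Gamma)V$. After multiplication by $\lambda$, equation \eqref{NW} becomes
\begin{equation}\label{eqV}
\cM(V)=\sigma\,\cT(V),
\end{equation}
with
\[
\cT(V)=(1+V_y^2)(\Gamma^2-\Gamma)V-2V_y\,\Gamma V\,(\Gamma V)_y+(\Gamma V)^2\Big(V_{yy}+\frac{3V_y}y-\frac3V\Big).
\]
We set $V=Q+U$ and $U=\cG F$, where $F=\sum_{k\ge1}\sigma^kF_k(y)$ and $\cG$ acts on each coefficient. Then \eqref{eqV} reads
\begin{equation}\label{fix}
F=\sigma\,\cT(Q+U)-\cN(U),\qquad\cN(U)=\cM(Q+U)-\cL U .
\end{equation}

\subsection{Convergence of the expansion}
Let $\kappa>0$. For an integer $m$, let $\cA^m$ be the Banach space of series $f=\sum_{k\ge0}\sigma^kf_k(y)$, with $f_k$ holomorphic on $\Omega$, such that
\[
\|f\|_m=\sum_{k\ge0}\kappa^k\sup_\Omega\,\ly^{-m-2k}|f_k(y)|<\infty .
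\]
The definition gives at once
\begin{equation}\label{alg}
\|fg\|_{m+n}\le\|f\|_m\|g\|_n,\qquad\|f\|_{m+1}\le\|f\|_m,\qquad\|\sigma f\|_{m-2}=\kappa\|f\|_m .
\end{equation}
Let $E$ be the closed real subspace of $\cA^{-4}$ formed by the series with $f_0=0$ whose coefficients are even and real on $\R$.

\begin{lemma}\label{lemfix}
If $\kappa$ is small enough, equation \eqref{fix} has a solution $F\in E$.
\end{lemma}

\begin{proof}
No constant in this proof depends on $\kappa$. On the $k$-th coefficient, $\Gamma$ acts as $2\nu k+(\nu+1)(1-y\partial_y)$. Lemma \ref{lemG} therefore gives, for $F\in E$,
\begin{equation}\label{linest}
\sum_{j=0}^2\|\Gamma^jU\|_{-2}+\|U_y\|_{-3}+\|(\Gamma U)_y\|_{-3}+\|U_y/y\|_{-4}+\|U_{yy}\|_{-4}\lesssim\|F\|_{-4}.
\end{equation}
Let $F$ vary in the closed ball of $E$ of small radius $r$.

The three components of $z=(U/Q,\,U_y,\,QU_y/y)$ are linear in $F$, and their norms in $\cA^{-3}$ are $O(r)$. We have
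\[
\cM(Q+U)=Q''+U_{yy}-\frac3Q\big(1+(Q'+z_2)^2\big)\Big(\sum_{n\ge0}(-z_1)^n-\frac{QQ'}y-z_3\Big),
\]
and $\cN(U)$ consists of the terms of degree at least $2$ in $z$. Now $\cA^{-3}$ is a Banach algebra by \eqref{alg}, the functions $Q'$ and $QQ'/y$ are bounded, and $1/Q\in\cA^{-1}$. So the map $F\mapsto\cN(U)\in\cA^{-4}$ is bounded by $Cr^2$ and is $Cr$-Lipschitz.

Next, $\Gamma Q=(\nu+1)J$. By Lemma \ref{lemQ} and \eqref{linest}, the quantities
\[
\Gamma V,\ \Gamma^2V\in\cA^{-2},\qquad V_y,\ (\Gamma V)_y,\ V_{yy},\ V_y/y,\ 1/V\in\cA^0
\]
are bounded Lipschitz functions of $F$. The expression $\cT(V)$ is a polynomial in them, and each of its monomials contains $\Gamma V$ or $\Gamma^2V$. Hence $\cT(V)$ is bounded and Lipschitz with values in $\cA^{-2}$. By \eqref{alg}, the map $F\mapsto\sigma\cT(V)\in\cA^{-4}$ is bounded by $C\kappa$ and is $C\kappa$-Lipschitz.

Both maps take their values in $E$. With $r=2C\kappa$ and $\kappa$ small, the right-hand side of \eqref{fix} is a contraction of the ball.
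\end{proof}

\subsection{Estimate of the solution in the inner region}

\begin{proposition}\label{inner}
There exist $c\in(0,\frac14]$, $T_0\in(0,1]$ and a smooth radial solution $\uin$ of \eqref{NW} on $\{0<t\le T_0,\ |x|\le2ct\}$ such that $\uin(t,0)=\lambda$ and, for all $j,m\ge0$,
\begin{equation}\label{estin}
|\partial_t^j\nabla^m(\uin-Q_\lambda)|\lesssim t^{3\nu+1-j}(\lambda+|x|)^{-m}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\kappa$ and $F$ as in Lemma \ref{lemfix}. All the series above converge locally uniformly on the set $\{y\in\Omega,\ |\sigma|\ly^2<\kappa\}$. There $V=Q+U$ is a holomorphic solution of \eqref{eqV}, and $V(\sigma,0)=1$. Since $U\in\cA^{-2}$ has no term of order $0$, we have $|U|\le\kappa^{-1}\|U\|_{-2}\,|\sigma|$.

If $\sigma>0$, $y\in\R$ and $\sigma\ly^2\le\kappa/8$, this set contains the polydisc centred at $(\sigma,y)$ with radii $\sigma$ and $a\ly/2$. Cauchy's inequalities give
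\[
|(\sigma\partial_\sigma)^j\partial_y^mU|\lesssim\sigma\ly^{-m}.
\]
Being even, $U$ is a holomorphic function of $(\sigma,y^2)$ near $y=0$. The same bounds therefore hold for its Cartesian derivatives on $\R^4$.

Finally $\sigma\ly^2=(t^\nu+\rho/t)^2$ and $\lambda\sigma=t^{3\nu+1}$. It suffices to take $\uin=\lambda V$ and to choose $c,T_0$ such that $(T_0^\nu+2c)^2\le\kappa/8$.
\end{proof}

\section{Exact solution in the outer region}\label{secout}

\subsection{General scheme of the construction in the outer region}
For $v=u-\rho$, equation \eqref{NW} reads
\begin{equation}\label{eqv}
(1+u_\rho^2)v_{tt}-2u_tu_\rho v_{t\rho}-(1-u_t^2)v_{\rho\rho}
=\frac3\rho(1+u_\rho^2-u_t^2)\Big(v_\rho+\frac v{\rho+v}\Big),
\end{equation}
where $u_\rho=1+v_\rho$ and $u_t=v_t$. We shall solve it in the sector $S=\{\rho\ge c|t|\}$.

Assume that $(v/\rho,v_t,v_\rho)$ is small. Define angles $\theta$ close to $\pi/4$ and $\varphi$ close to $0$ by
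\begin{equation}\label{angles}
u_\rho=\tan\theta,\qquad u_t=\frac{\sin\varphi}{\cos\theta},
\end{equation}
and set
\[
\theta_\pm=\theta\pm\varphi,\qquad\mu_\pm=\frac1{\cos\theta_\pm},\qquad D_\pm=\rho\,(\partial_\rho\pm\mu_\pm\partial_t).
\]
Geometrically, $(\pm1,\cos\theta_\pm,\sin\theta_\pm)$ are the null directions of the graph of $u$ in the $(t,\rho,u)$ space. Our unknown is $W=(W_0,W_+,W_-)$, where
\[
W_0=\frac v\rho,\qquad W_\pm=2\theta_\pm-\frac\pi2+3W_0,
\]
and we use the norm $|W|=\max_i|W_i|$. To first order, $W_\pm=v_\rho\pm\sqrt2\,v_t+3v/\rho$. Thus $(v/\rho,v_t,v_\rho)\mapsto W$ is a diffeomorphism near the origin.

We check in Appendix \ref{app} that the integral curves of $D_\pm$ are the characteristics of \eqref{eqv}, and that every $C^2$ solution satisfies
\begin{equation}\label{syst}
\begin{aligned}
D_\mp W_\pm&=F_\pm(W)=-3W_\pm+O(|W|^2),\\
D_\pm W_0&=G_\pm(W)=W_\pm-4W_0+O(|W|^2),
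\end{aligned}
\end{equation}
where $F_\pm$ and $G_\pm$ are smooth functions of $W$ alone. We fix $\omega>0$ so small that, for $|W|\le2\omega$, this change of unknowns is valid, the remainders in \eqref{syst} are at most $|W|$ in modulus, and
\begin{equation}\label{slopes}
\tfrac43\le\mu_\pm\le\tfrac32,\qquad|v|\le\tfrac\rho2,\qquad|v_t|\le\tfrac12 .
\end{equation}
The aim of this section is the following result, in which $\partial=(\partial_t,\partial_\rho)$.

\begin{proposition}\label{outer}
There exist $T_1\in(0,T_0/2]$ and a $C^L$ solution $v$ of \eqref{eqv} on $\{t<T_1,\ 0<\rho\le1\}$ which equals $\uin-\rho$ for $\rho\le ct$, vanishes for $t+\sqrt2\rho\le0$, and is smooth for $|t|\le\rho$. In $S$ it satisfies $|W|\le\omega$ and
\begin{equation}\label{estout}
|\partial^\alpha v|\le C_\alpha\,\rho^{3\nu+1-|\alpha|}\qquad\hbox{if }|\alpha|\le L\hbox{ or }|t|\le\rho .
\end{equation}
Moreover, as $\rho\to0$,
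\begin{equation}\label{trace}
v(0,\rho)\sim\frac{d_2}{3\nu+4}(\sqrt2\rho)^{3\nu+1},\qquad v_t(0,\rho)\sim d_2(\sqrt2\rho)^{3\nu}.
\end{equation}
\end{proposition}

\subsection{Analysis of the characteristic system}
The only derivatives of $W$ not given by \eqref{syst} are $D_+W_+$ and $D_-W_-$. For a smooth solution we therefore set
\[
Z_k^\pm=D_\pm^kW_\pm,\qquad k\ge1 .
\]
We call a function of $W$ and of finitely many $Z_j^\pm$ \emph{admissible} if it is smooth in $W$, polynomial in the $Z_j^\pm$, independent of the solution, and zero at the origin.

\begin{lemma}\label{structure}
For every $k\ge1$ there are admissible functions $b_k^\pm$ and $R_k^\pm$ such that
\begin{equation}\label{ode}
D_\mp Z_k^\pm=\big(k-3+b_k^\pm(W)\big)Z_k^\pm+R_k^\pm(W,Z_1^\pm,\dots,Z_{k-1}^\pm),
\end{equation}
where all the $Z_j$ carry the same sign. For $|\alpha|=k+1$, the quantity $\rho^k\partial^\alpha v$ is an admissible function of $W,Z_1^+,Z_1^-,\dots,Z_k^+,Z_k^-$, affine in $(Z_k^+,Z_k^-)$.
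\end{lemma}

\begin{proof}
Since $D_\pm\rho=\rho$, we have
\[
[D_-,D_+]=(1+B)(D_+-D_-),\qquad B=\frac{D_-\mu_++D_+\mu_-}{\mu_++\mu_-}.
\]
The slope $\mu_\pm$ depends only on $W_\pm$ and $W_0$. By \eqref{syst}, $B$ is thus an admissible function of $W$. With $Z_0^+=W_+$, we get for $k\ge0$
\begin{equation}\label{comm}
D_-Z_{k+1}^+=D_+(D_-Z_k^+)+(1+B)(Z_{k+1}^+-D_-Z_k^+).
\end{equation}
The field $D_+$ sends $W_0$, $W_-$, $Z_j^+$ to $G_+(W)$, $F_-(W)$, $Z_{j+1}^+$. Starting from $D_-Z_0^+=F_+(W)$, formula \eqref{comm} gives \eqref{ode} by induction. The coefficient of $Z_k^+$ is
\[
\partial_{W_+}F_++k(1+B)=k-3+O(|W|).
\]
The other sign is symmetric.

The functions $v_t$ and $v_\rho$ are admissible functions of $W$. The fields $\rho\partial_t$ and $\rho\partial_\rho$ are combinations of $D_+$ and $D_-$ whose coefficients are smooth in $W$. The last assertion follows by induction from \eqref{syst}, \eqref{ode} and the chain rule.
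\end{proof}

\subsection{Estimate of the solution in the outer region}
We first cut off the data near the vertex of $S$, in order to work with smooth solutions. For $0<\eps<T_1/2$ let
\[
\chi_\eps(t)=\chi(t/T_1)\big(1-\chi(t/\eps)\big).
\]
This function is supported in $[\eps,2T_1]$ and equals $1$ on $[2\eps,T_1]$. On the line $\Sigma=\{\rho=ct\}$ we prescribe
\begin{equation}\label{data}
v=\chi_\eps\,(\uin-\rho),\qquad v_\rho=\chi_\eps\,\partial_\rho(\uin-\rho),
\end{equation}
extended by zero. By \eqref{Qinf} and \eqref{estin}, the $j$-th derivatives of these two functions along $\Sigma$ are $O(t^{3\nu+1-j})$ and $O(t^{3\nu-j})$ respectively, uniformly in $\eps$ and $T_1$. We can therefore fix first $K$ large, and then $T_1\le T_0/2$ small, so that
\begin{equation}\label{barrier}
|W|<\Theta(\rho):=\min(K\rho^{3\nu},\omega)
\end{equation}
on $\Sigma\cap\{t>0\}$, for every $\eps$. No constant below depends on $\eps$.

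We use the coordinates $(\tau,\xi)=(\rho-ct,t)$, in which
\[
\rho^{-1}D_\pm=(1\mp c\mu_\pm)\partial_\tau\pm\mu_\pm\partial_\xi .
\]
Since $c\mu_\pm<1$, both $\tau$ and $\rho$ increase along the characteristics, and \eqref{eqv} has the form considered in Theorem \ref{local}, with $a_2>0$. To apply that theorem, we replace $\rho$ on the right of \eqref{eqv} and in $W_0$ by a positive smooth function equal to $\rho$ for $\rho\ge c\eps/2$, and we take $\cO=\{|W|<2\omega\}$. We obtain a smooth solution $v^\eps$ with data \eqref{data} on a maximal strip $0\le\tau<\tau^*$. By comparison with the zero solution, it is supported in
\begin{equation}\label{supp}
t+\sqrt2\rho\ge(1+\sqrt2c)\eps,\qquad t-\sqrt2\rho\le2T_1 .
\end{equation}
Within $\{\tau\ge0\}$, this set lies in $S\cap\{\rho\ge c\eps\}$, and it is bounded when $\tau$ is bounded. In particular $v^\eps$ solves the unmodified equation.

\begin{lemma}\label{maxp}
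The solution $v^\eps$ satisfies \eqref{barrier} for $0\le\tau<\tau^*$ and $\rho>0$.
\end{lemma}

\begin{proof}
Otherwise, there is a point $P$ of the support at which $|W|=\Theta(\rho)$, with $\tau(P)>0$ minimal. Choose $i$ such that $|W_i(P)|=|W(P)|$. Let $D=D_-$ if $W_i$ is the component $W_+$, and $D=D_+$ otherwise. By \eqref{syst} and the choice of $\omega$, in each of the three cases
\[
D|W_i|\le-2|W|<0\qquad\hbox{at }P .
\]
Just before $P$ on the integral curve of $D$, the function $|W_i|$ is therefore larger, while $\Theta(\rho)$ is not larger and $\tau$ is smaller. This contradicts the choice of $P$.
\end{proof}

\begin{lemma}\label{higher}
We have $\tau^*=\infty$, and $v^\eps$ satisfies \eqref{estout} on $S_1=S\cap\{0<\rho\le1\}$. The derivatives of order $L$ of the functions $v^\eps$ are equicontinuous on compact subsets of $S_1$.
\end{lemma}

\begin{proof}
We first claim that, for all $k$,
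\begin{equation}\label{bdry}
|Z_k^\pm|\lesssim\rho^{3\nu}\qquad\hbox{on }\partial S .
\end{equation}
By \eqref{supp}, only the points $(h/c,h)\in\Sigma$ with $0<h\le2cT_1$ matter. The function $h^{-1}v^\eps(h\,\cdot)$ solves \eqref{eqv}, and at $(1/c,1)$ all derivatives of its Cauchy data are $O(h^{3\nu})$. As $\Sigma$ is not characteristic, the equation expresses $Z_k^\pm$ at that point as a smooth function of finitely many of these derivatives, which vanishes when they do. Since $Z_k^\pm$ is invariant under this rescaling, \eqref{bdry} follows.

Let now $(t,\rho)\in S$, with $\tau<\tau^*$ and $0<\rho\le R$; constants may depend on $R$. Follow the integral curve of $D_\mp$ backwards from this point until it meets $\partial S$. We parametrize it by its $\rho$-coordinate, as $(t(r),r)$ with $r_0\le r\le\rho$, so that $D_\mp=r\,d/dr$. Suppose that
\begin{equation}\label{ind}
|Z_j^\pm(r)|\lesssim r^{3\nu}\qquad\hbox{on }[r_0,\rho]
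\end{equation}
for $1\le j<k$. With Lemma \ref{maxp}, this gives $|b_k^\pm|+|R_k^\pm|\lesssim r^{3\nu}$ on the curve. In particular $\int|b_k^\pm|\,dr/r$ is bounded. Solving the linear equation \eqref{ode}, we find
\begin{equation}\label{duh}
r^{-3\nu}|Z_k^\pm(r)|\lesssim\Big(\frac r{r_0}\Big)^{k-3-3\nu}+\int_{r_0}^r\Big(\frac r{r'}\Big)^{k-3-3\nu}\,\frac{dr'}{r'} .
\end{equation}
The first term is absent if $r_0=0$, since $v^\eps$ vanishes near the origin. We use \eqref{duh} in three ways.

\smallskip
(a) If $k\le L-1$, the exponent is negative and the right-hand side is bounded. By induction, \eqref{ind} holds for all $j\le L-1$, and Lemma \ref{structure} gives \eqref{estout} for $|\alpha|\le L$. If $\tau^*$ were finite, the support of $v^\eps$ would be bounded, and so would $\partial^2v^\eps$. Since $|W|\le\omega$, this contradicts Theorem \ref{local}. Hence $\tau^*=\infty$, and from now on $R=1$.

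\smallskip
(b) If $|t|\le\rho$, then \eqref{slopes} gives
\[
\tfrac43(\rho-r_0)\le|t-t(r_0)|\le\rho+r_0/c,
\]
so that $\rho\le(4+3/c)r_0$. The right-hand side of \eqref{duh} is then bounded for every $k$. The same induction gives \eqref{estout} for every $\alpha$.

\smallskip
(c) Let $k=L$, and fix $\beta$ with $0\le L-3-3\nu<\beta<1$. Then \eqref{duh} gives $|Z_L^\pm(t,\rho)|\lesssim r_0^{-\beta}$. Let $(\gamma_\mp(r),r)$ be the integral curve of $D_\mp$ issued from the origin. It is straight near the origin, and it stays in $S$ by \eqref{slopes}. By (a) we have $|\partial_t\mu_\mp|\lesssim r^{3\nu-1}$, which is integrable on $(0,1]$. Gronwall's lemma gives
\[
|t-\gamma_\mp(\rho)|\lesssim|t(r_0)-\gamma_\mp(r_0)|\le2r_0/c .
\]
By Lemma \ref{structure}, the derivatives of order $L+1$ of $v^\eps$ are therefore bounded by
\[
C\rho^{-L}\big(|t-\gamma_+(\rho)|^{-\beta}+|t-\gamma_-(\rho)|^{-\beta}\big).
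\]
Since $|\gamma_\pm'|\ge1$, the integral of the bracket over a segment of length $h$ parallel to either axis is $O(h^{1-\beta})$. Two points of $S_1$ can be joined in $S_1$ by first increasing $\rho$ and then changing $t$. So the derivatives of order $L$ are bounded in $C^{0,1-\beta}$ on compact subsets of $S_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{outer}]
By Ascoli's theorem, along a sequence $\eps\to0$ the functions $v^\eps$ converge in $C^L$ on compact subsets of $S_1$, and with all derivatives where $|t|\le\rho$. The limit $v$ solves \eqref{eqv} and satisfies \eqref{estout} and $|W|\le\omega$. By \eqref{supp}, it vanishes for $t+\sqrt2\rho\le0$, and we extend it by zero to $\rho\le-ct$.

On $\Sigma\cap\{2\eps<t<T_1\}$, the solutions $v^\eps$ and $\uin-\rho$ have the same Cauchy data, hence the same derivatives of all orders. Extending $v$ by $\uin-\rho$ to $\rho\le ct$ therefore gives a $C^L$ solution for $t<T_1$.

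It remains to prove \eqref{trace}. Let $v_h(t,\rho)=h^{-3\nu-1}v(ht,h\rho)$. By \eqref{Qinf}, \eqref{estin} and \eqref{estout}, these functions are bounded in $C^3$ on each compact subset of $\{\rho>0\}$ as $h\to0$. Let $v_*$ be a limit point in $C^2_{\rm loc}$. Since $h^{3\nu}v_h$ solves \eqref{eqv}, the function $v_*$ solves the linearized equation
\[
2\partial_t^2v_*=\partial_\rho^2v_*+\frac6\rho\,\partial_\rho v_*+\frac6{\rho^2}\,v_* .
\]
This means that $\psi=\rho^3v_*$ solves $2\psi_{tt}=\psi_{\rho\rho}$ on the half-plane $\rho>0$. So $\psi$ is the sum of a $C^2$ function of $t+\sqrt2\rho$ and a $C^2$ function of $t-\sqrt2\rho$, both defined on all of $\R$. In particular, it extends to a $C^2$ solution on the plane.

We have $\psi=0$ for $0<\sqrt2\rho\le-t$. For $0<\rho\le ct$, \eqref{Qinf} and \eqref{estin} give
\[
\psi=d_2\,t^{3\nu+3}\rho+O(t^{3\nu+1}\rho^3).
\]
Thus $\psi(t,0)=0$ and $\psi_\rho(t,0)=d_2\,t_+^{3\nu+3}$, where $t_+=\max(t,0)$. By d'Alembert's formula,
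\[
v_*(t,\rho)=\frac{d_2}{2\sqrt2\,(3\nu+4)}\;\frac{(t+\sqrt2\rho)_+^{3\nu+4}-(t-\sqrt2\rho)_+^{3\nu+4}}{\rho^3}.
\]
The limit point is unique, so $v_h\to v_*$ in $C^2_{\rm loc}$. Evaluating $v_h$ and $\partial_tv_h$ at $(0,1)$ gives \eqref{trace}.
\end{proof}

\section{Solution in the whole space}\label{secwhole}

Let $v$ be given by Proposition \ref{outer}. For $0<\delta\le\frac14$ we define
\[
\fg_0(\rho)=\chi(\rho/\delta)\,v(0,\rho),\qquad\fg_1(\rho)=\chi(\rho/\delta)\,v_t(0,\rho).
\]
These functions are supported in $|x|\le2\delta$ and smooth away from the origin. By \eqref{estout}, for every $m\ge0$,
\begin{equation}\label{symb}
|\nabla^m\fg_0|\le C_m|x|^{3\nu+1-m},\qquad|\nabla^m\fg_1|\le C_m|x|^{3\nu-m},
\end{equation}
with $C_m$ independent of $\delta$.

The Cauchy data $(1-\chi(4\rho/\delta))(\fg_0,\fg_1)$ are smooth and supported in $[\delta/4,2\delta]$. By \eqref{symb} they satisfy $|W|<\omega$ if $\delta$ is small. We apply Theorem \ref{local} to \eqref{eqv} with these data and $(\tau,\xi)=(t,\rho)$, after modifying the equation for $\rho<\delta/8$ as before. For some $0<T<\min(T_1,\delta/8)$, we get a smooth solution $\tilde v$ on $0\le t\le T$ with $|W|<\omega$.

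The characteristic speeds $1/\mu_\pm$ are less than $1$. Hence $\tilde v$ is supported in $\delta/8\le\rho\le3\delta$, and it solves \eqref{eqv}. Moreover $v$ and $\tilde v$ have the same data on $[\delta/2,\delta]$, so they coincide for $0\le t\le T$ and $5\delta/8\le\rho\le7\delta/8$. We set
\[
u=\rho+v\quad\hbox{for }\rho\le\tfrac34\delta,\qquad\quad u=\rho+\tilde v\quad\hbox{for }\rho\ge\tfrac34\delta .
\]
This is a solution of \eqref{NW}. It equals $\uin$ for $|x|\le ct$, and is therefore of class $C^L$ on $(0,T]\times\R^4$. It equals $|x|$ for $|x|\ge3\delta$. Near each point $(0,x)$ with $x\ne0$ it is smooth up to $t=0$, with Cauchy data $(|x|+\fg_0,\fg_1)$.

\section{Proof of the blow up result}\label{secend}

\subsection{Key estimates}
Let $\Phi=(\nabla(u-Q_\lambda),u_t)$. In the next lemma the constants may depend on $\delta$.

\begin{lemma}\label{key}
For $0<t\le T$ and $0\le m\le L-1$,
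\begin{align}
|\nabla^m\Phi|&\lesssim t^\nu\lambda\,(\lambda+|x|)^{-m-1}&&\hbox{if }|x|\le ct,\label{k1}\\
|\nabla^m\nabla_{t,x}(u-|x|)|&\lesssim|x|^{3\nu-m}\,\mathbf 1_{|x|\le3\delta}&&\hbox{if }|x|\ge ct,\label{k2}\\
|\nabla^{m+1}(Q_\lambda-|x|)|&\lesssim\lambda^3|x|^{-3-m}&&\hbox{if }|x|\ge ct.\label{k3}
\end{align}
\end{lemma}

\begin{proof}
For $|x|\le ct$ we have $\lambda+|x|\le2t$, so that \eqref{estin} gives
\[
|\nabla^m\nabla_{t,x}(u-Q_\lambda)|\lesssim t^{2\nu}\lambda(\lambda+|x|)^{-m-1}.
\]
Besides, $\partial_tQ_\lambda=(\nu+1)t^\nu J(x/\lambda)$, and so $|\nabla^m\partial_tQ_\lambda|\lesssim t^\nu\lambda^2(\lambda+|x|)^{-m-2}$. This proves \eqref{k1}. Estimate \eqref{k2} follows from \eqref{estout} and the smoothness of $\tilde v$, and \eqref{k3} follows from \eqref{Qinf}.
\end{proof}

\subsection{End of the proof}
We check the assertions of Theorem \ref{main} in turn.

\smallskip\noindent\emph{Proof of \eqref{reg}.}
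The function $u$ is $C^L$ and equals $|x|$ for $|x|\ge3\delta$. By \eqref{Qinf}, $\nabla(Q-|x|)$ and all its derivatives are square integrable there. Hence $(\nabla(u-Q),u_t)\in C((0,T],H^{L-1})$.

Decrease $T$ if necessary. For $|x|\le ct$, \eqref{estin} and \eqref{k1} give $u\ge\lambda/2$ and $|u_t|\le1/2$. For $|x|\ge ct$, \eqref{slopes} gives $u\ge ct/2$ and $|u_t|\le1/2$. So both infima in the definition of $X_L$ are positive. Finally $u(t,0)=\lambda$ by Proposition \ref{inner}.

\smallskip\noindent\emph{Proof of \eqref{gsmall} and \eqref{gasym}.}
The asymptotics \eqref{gasym} are those of \eqref{trace}. Let $f$ be $\fg_1$ or a component of $\nabla\fg_0$. With a dyadic partition of unity, write $f=\sum_rf_r$, where $r\le4\delta$ runs over powers of $2$ and $f_r$ is supported in $r/2\le|x|\le2r$. By \eqref{symb}, $\|f_r\|_{H^s}\le C_sr^{3\nu+2-s}$ for integer $s\ge0$, and by interpolation for all $s\ge0$. Summing over $r$ gives \eqref{gsmall} when $s<3\nu+2$.

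\smallskip\noindent\emph{Proof of \eqref{conv1}.}
We have $(\nabla\eta,\eta_1)=\Phi-(\nabla\fg_0,\fg_1)$. Let $m\le2$. By \eqref{k1},
\[
\|\nabla^m\Phi\|_{L^2(|x|\le ct)}\lesssim t^\nu\,\|\lambda(\lambda+|x|)^{-3}\|_{L^2(\R^4)}=Ct^\nu .
\]
By \eqref{symb} and \eqref{k3},
\[
\|\nabla^m(\nabla\fg_0,\fg_1)\|_{L^2(|x|\le ct)}+\|\nabla^{m+1}(Q_\lambda-|x|)\|_{L^2(|x|\ge ct)}\lesssim t^{3\nu+2-m}.
\]
The remaining term is
\[
\mathbf 1_{|x|\ge ct}\,\nabla^m\big(\nabla(u-|x|-\fg_0),\,u_t-\fg_1\big).
\]
It tends to $0$ at every $x\ne0$. By \eqref{symb} and \eqref{k2}, it is dominated by $C|x|^{3\nu-m}\mathbf 1_{|x|\le3\delta}$, which belongs to $L^2(\R^4)$. So it tends to $0$ in $L^2$.

\smallskip\noindent\emph{Proof of \eqref{conv2}.}
Since $(\nabla\zeta,\zeta_1)(t,y)=\Phi(t,\lambda y)$, we have
\[
\|(\nabla\zeta,\zeta_1)\|_{\dot H^m}\simeq\lambda^{m-2}\|\nabla^m\Phi\|_{L^2}.
\]
For $m=2$ this is bounded as $t\to0$, by \eqref{conv1} and \eqref{gsmall}. Let $m=L-1\ge3$. For $|x|\ge ct$, \eqref{k2} and \eqref{k3} give $|\nabla^m\Phi|\lesssim|x|^{-m}$. Together with \eqref{k1}, this yields
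\[
\lambda^{m-2}\|\nabla^m\Phi\|_{L^2}\lesssim t^\nu+(\lambda/t)^{m-2}\lesssim t^\nu .
\]
Interpolation between $\dot H^2$ and $\dot H^{L-1}$ gives \eqref{conv2}.

\smallskip
This proves Theorem \ref{main}. Corollary \ref{geo} follows, because $u=|x|$ for $|x|\ge3\delta$ and, by \eqref{estin}, $\zeta$ and all its spatial derivatives are $O(t^{2\nu})$ on $|y|\le ct^{-\nu}$. \qed

\appendix

\section{Derivation of the characteristic system}\label{app}

Let $N_\pm=\pm\partial_t+\cos\theta_\pm\,\partial_\rho$, so that $D_\pm=\rho\mu_\pm N_\pm$. From \eqref{angles} and $\pm\sin\varphi=\sin(\theta_\pm-\theta)$, we get
\begin{equation}\label{null}
N_\pm u=\sin\theta_\pm,\qquad1+u_\rho^2-u_t^2=\frac{\cos^2\varphi}{\cos^2\theta}.
\end{equation}
We also have
\[
\cos\theta_--\cos\theta_+=2u_tu_\rho\cos^2\theta,\qquad\cos\theta_+\cos\theta_-=(1-u_t^2)\cos^2\theta .
\]
The Hessian of $u$ therefore satisfies
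\[
\partial^2u(N_+,N_-)=-\cos^2\theta\,\big[(1+u_\rho^2)u_{tt}-2u_tu_\rho u_{t\rho}-(1-u_t^2)u_{\rho\rho}\big].
\]
So $N_\pm$ are the characteristic directions, and \eqref{NW} is equivalent to
\[
\partial^2u(N_+,N_-)=3\cos^2\varphi\,\Big(\frac1u-\frac{\tan\theta}\rho\Big).
\]
On the other hand, applying $N_\mp$ to the first identity of \eqref{null} gives
\[
\partial^2u(N_+,N_-)=(\cos\theta_\pm+\tan\theta\,\sin\theta_\pm)\,N_\mp\theta_\pm=\frac{\cos\varphi}{\cos\theta}\,N_\mp\theta_\pm .
\]
Since $u=\rho(1+W_0)$, the last two formulas and \eqref{null} yield
\[
D_\mp\theta_\pm=\frac{3\cos\varphi\cos\theta}{\cos\theta_\mp}\Big(\frac1{1+W_0}-\tan\theta\Big),\qquad
D_\pm W_0=\tan\theta_\pm-1-W_0 .
\]
The right-hand sides are smooth functions of $W$. Set $e_\pm=2\theta_\pm-\pi/2=W_\pm-3W_0$. Up to $O(|W|^2)$, we have $\tan\theta_\pm=1+e_\pm$ and $\tan\theta=1+(e_++e_-)/2$. Hence
\[
D_\mp e_\pm=-6W_0-3(e_++e_-)+O(|W|^2),\qquad D_\mp W_0=e_\mp-W_0+O(|W|^2).
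\]
The second identity is the second line of \eqref{syst}. Adding three times this identity to the first one gives $D_\mp W_\pm=-3W_\pm+O(|W|^2)$, which is the first line.

\end{document}
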